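\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\power}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
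\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\sG}{\mathscr G}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\cat}{{}^\smallfrown}

\title{Undefinable Elementary Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In $\ZFC$, the universe has a nontrivial elementary embedding into a transitive class if and only if there is a measurable cardinal. We show that without the Axiom of Choice no first-order statement can replace measurability in this equivalence. From a measurable cardinal with an inaccessible above it we construct a model of $\ZF+\DC$ which has such an embedding, but no definable one. The proof uses a new criterion for lifting embeddings to symmetric extensions. We also show, from an extendible cardinal, that no rank initial segment of the universe decides whether a cardinal is critical.
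\end{abstract}
\maketitle

\section{Introduction}
A typical large cardinal axiom asserts that some elementary embedding $j\colon V\to M$, with $M$ transitive, moves an ordinal. Read literally, this quantifies over proper classes. In $\ZFC$ the quantifier is harmless. By the work of Scott and Keisler, $\kappa$ is the critical point of such an embedding exactly when it is measurable, and then one of the embeddings is a definable ultrapower \cite[\S5]{Kanamori}. So the property is first-order, and $V_{\kappa+2}$ decides it.

Hayut and Karagila \cite{HK} asked what is left of this theory in $\ZF$. They introduced critical cardinals, for which only $V_{\kappa+1}$ has to be embedded, and gave a criterion for lifting embeddings to symmetric extensions. Karagila and Yuan \cite{KY} then showed that a critical cardinal need not have any ultrapower embedding. This leaves room for a reduction to more elaborate objects, and Schlutzenberg \cite{Schlutzenberg} found one. Using extenders, he proved that being the critical point of some $j\colon V\to M$ is first-order, provided that there is a proper class of weakly L\"owenheim--Skolem cardinals. Usuba \cite[\S7]{Usuba} obtained a similar result for strong cardinals. As far as we know, it has been open whether any such reduction is provable in $\ZF$ alone. We show that none is.

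\begin{theorem*}
Assume the consistency of a measurable cardinal with an inaccessible cardinal above it. Then there are two models of second-order $\ZF$ with the same sets, both satisfying $\DC$, such that the first has a nontrivial elementary embedding of its universe into a transitive class and the second has none. In particular, it is consistent that there is such an embedding and that none is definable from parameters.
\end{theorem*}

Suzuki \cite{Suzuki} proved that an embedding $j\colon V\to V$ is never definable. Our theorem excludes definable embeddings into every target, and it does so near the bottom of the large cardinal hierarchy. From stronger hypotheses the embedding can be superstrong, and below any prescribed rank the model can agree with a given model of $\ZFC$.

Critical cardinals are first-order by definition, but we show that they are not local. If $\kappa$ is extendible, then for each $\alpha>\kappa$ there are two models with the same $V_\alpha$, such that $\kappa$ is the critical point of an embedding $V_\alpha\to V_\beta$ in one and is not even weakly critical in the other. Thus no property of measures, trees or partitions on $\kappa$ characterizes criticality in $\ZF$.

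Both proofs rest on one obstruction. The target of an embedding must contain copies of the ordered set of integers whose even and odd elements are labelled in a prescribed way, and a symmetry of the model can forbid this. The harder part of the main theorem is to produce an embedding at all. Its target needs new generic objects of arbitrarily high rank, and they have to lie in the model being embedded. We arrange this by building a model which contains generic filters over its own ultrapower.

Several ingredients are borrowed. Replacing atoms by sets of generics is the idea of the Jech--Sochor theorem \cite[Chapter~6]{JechAC}. Adding generic subsets to a set which cannot be well-ordered, so that no sets of low rank appear, goes back to Monro \cite{Monro}; see also Hayut and Shani \cite{HS}. Forcing over a model with a partial order from its ultrapower is a device of Woodin; see \cite{Cummings}. Torsors were used to measure failures of Choice by Blass \cite{Blass}.

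\subsection{The structure of this paper}
Section~\ref{sec:prelim} sets up the symmetric extensions that we use. In Section~\ref{sec:critical} we recall the notions of criticality and prove that they are not local. Section~\ref{sec:lifting} contains the lifting criterion, and Section~\ref{sec:main} the main theorem. These last two sections use only the definitions from Section~\ref{sec:critical}. Open questions appear next to the results that suggest them.

\section{Technical preliminaries}\label{sec:prelim}
We write $q\leq p$ when $q$ is stronger than $p$, and $M_\alpha$ for the set of members of $M$ of rank less than $\alpha$. An embedding is \emph{nontrivial} if it moves an ordinal. An ordinal $\theta>\omega$ is \emph{inaccessible} if for no $\alpha<\theta$ is there a cofinal map $V_\alpha\to\theta$. In this case $\tup{V_\theta,V_{\theta+1}}$ satisfies second-order $\ZF$.

As usual, $\DC_\mu$ is Dependent Choice for $\mu$, and $\DC_{<\nu}$ says that it holds for all $\mu<\nu$. Under $\DC_\mu$, a ${\leq}\mu$-closed forcing adds no new $\mu$-sequences of ground model sets and preserves $\DC_\mu$ \cite[\S2]{GJ}.

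If $X$ lies in a generic extension of $N$, then $N(X)$ is the least transitive model of $\ZF$ which includes $N\cup\{X\}$. We always allow $N$ as a predicate in $N(X)$. Every member of $N(X)$ is definable there from $X$, a member of $N$, and finitely many members of the transitive closure of $X$; see \cite{Grigorieff} or \cite[\S2]{HS}.

\subsection{Symmetric extensions}
Fix an infinite regular cardinal $\nu$ and a model $N$ of $\ZF+\DC_{<\nu}$. By a \emph{tuple} we mean a sequence of length less than $\nu$.

\begin{definition}
A \emph{system} is a triple $\cS=\tup{A,\sG,\QQ}$. Here $A$ is a set, whose members we call \emph{atoms}, $\sG$ is a group of permutations of $A$, and $\QQ=\tup{\QQ_a\mid a\in A}$ is a family of ${<}\nu$-closed forcings with $\QQ_{\pi a}=\QQ_a$ for $\pi\in\sG$. We require that every condition in $\QQ_a$ has incompatible extensions.
\end{definition}

Let $I=A\times\nu$, which we take to be disjoint from $A$. Let $\PP$ be the product, with supports of size less than $\nu$, which has $\QQ_a$ at each coordinate $\tup{a,m}\in I$. Let $\sG^*$ be the group of all maps $\tup{a,m}\mapsto\tup{\pi a,\rho_a(m)}$, where $\pi\in\sG$ and each $\rho_a$ is a permutation of $\nu$. It acts on $I$, on $A$ and on $\PP$.

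Let $G\subseteq\PP$ be $N$-generic. For $i\in I$, let $i^G$ be the filter at coordinate $i$. We call these filters the \emph{generics}. For $a\in A$, let $a^G=\{\tup{a,m}^G\mid m<\nu\}$. By genericity, $x\mapsto x^G$ is injective on $I\cup A$.

If $\bar x$ is a tuple from $I\cup A$, the \emph{type} of $\bar x^G$ is the $\sG^*$-orbit of $\bar x$. It depends only on the $\sG$-orbit of the underlying tuple of atoms, on which entries are generics, and on which of those are equal. Put
\[\cS^G=\{\tup{O,\bar x^G}\mid O\text{ is the type of }\bar x^G\},\qquad W=N(\cS^G).\]
We call $W$ the symmetric extension given by $\cS$. A set is \emph{supported} by a tuple $\bar e$ of generics if it is definable in $W$ from $\cS^G$, $\bar e$ and a member of $N$. Every member of $W$ has a support. A tuple $q$ of conditions \emph{fits} $\bar x^G$ if $q_l\in x_l^G$ whenever $x_l\in I$.

The next lemma is a form of the Continuity Lemma of Halpern and L\'evy \cite{HL}.

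\begin{lemma}\label{lem:continuity}
For each formula $\varphi$ there is a function $D_\varphi$, uniformly definable in $N$ from $\cS$, such that for all $z\in N$ and all $\bar x^G$ of type $O$,
\[W\models\varphi(\cS^G,z,\bar x^G)\iff\text{some }q\in D_\varphi(z,O)\text{ fits }\bar x^G.\]
\end{lemma}
\begin{proof}
Put $q$ in $D_\varphi(z,O)$ if it is forced that, should $q$ fit $\bar x^{G}$, the statement on the left holds. The canonical name for $\cS^G$ is fixed by $\sG^*$, so by the Symmetry Lemma this does not depend on the choice of $\bar x\in O$. The implication from right to left is clear.

Suppose that $p\in G$ forces the statement, and let $p_0$ be its restriction to the coordinates in $\bar x$. Every extension of $p_0$ is compatible with $\pi p$, for some $\pi\in\sG^*$ which fixes all atoms and all entries of $\bar x$. So $p_0$ forces the statement, and we can take $q_l=p_0(x_l)$.
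\end{proof}

Let $\sG_{\bar e}$ be the group of $\pi\in\sG$ which fix every atom underlying $\bar e$. By the lemma, if $\pi\in\sG_{\bar e}$ and $\bar a$ is a tuple of atoms, then $\bar a^G$ and $(\pi\bar a)^G$ satisfy the same formulas with parameters supported by $\bar e$. We refer to this as \emph{indiscernibility}.

It is useful to have explicit codes for the members of $W$. Let $Z$ be the set of pairs $\tup{O,q}$, where $O$ is a type of a tuple of generics and $q$ is a tuple of conditions from the corresponding forcings. Let $T_0=\varnothing$ and $T_{\alpha+1}=\power(T_\alpha\times Z)^N$, and take unions at limits. For $t\in T_\alpha$ and a tuple $\bar g$ of generics, define by recursion
\[\val(t,\bar g)=\{\val(t',\bar h)\mid\tup{t',O,q}\in t,\ \bar g\cat\bar h\text{ has type }O,\text{ and }q\text{ fits }\bar g\cat\bar h\}.\]
This recursion uses only $\cS^G$, and it is absolute.

\begin{lemma}\label{lem:codes}
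$W_\alpha$ is the set of all $\val(t,\bar g)$ with $t\in T_\alpha$. Moreover, every tuple of members of $W$ which lies in $N[G]$ lies in $W$, and so $W\models\DC_{<\nu}$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. Clearly $\val(t,\bar g)\in W_\alpha$ for $t\in T_\alpha$. Let $x\subseteq W_\alpha$ be supported by $\bar g$. Regard ``$\val(t',\bar h)\in x$'' as a statement about $\bar g\cat\bar h$. Let $t$ consist of those $\tup{t',O,q}\in T_\alpha\times Z$ for which $q$ lies in the set that Lemma~\ref{lem:continuity} assigns to this statement and to $O$. Then $x=\val(t,\bar g)$.

Given a tuple of members of $W$ in $N[G]$, choose a code $\tup{t,\bar g}$ for each of them, using $\DC_{<\nu}$ in $N[G]$. The tuple of the $t$'s lies in $N$, and the $\bar g$'s concatenate to a tuple which occurs in $\cS^G$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $A_0\subseteq A$ be $\sG$-invariant, let $\cS_0$ be the system induced on $A_0$, and compute $Z$ and $T_\alpha$ for $\cS_0$. Suppose that the following hold.
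\begin{enumerate}
\item For every tuple $\bar b$ from $A\setminus A_0$ there is a tuple $\bar a$ from $A_0$, such that each $\pi\in\sG$ fixing $\bar a$ agrees on $A_0$ with a member of $\sG$ fixing $\bar b$.
\item No product of fewer than $\nu$ forcings $\QQ_b$, with $b\notin A_0$, adds a subset of $T_\alpha\times Z$ to $N$.
\end{enumerate}
Then $W_\alpha=N(\cS_0^G)_\alpha$.
\end{lemma}
\begin{proof}
Clearly $N(\cS_0^G)\subseteq W$. Suppose that the two models agree up to $\beta<\alpha$, and let $x\in W$ be a subset of $W_\beta$. Take a support $\bar g\cat\bar e$ for $x$, where $\bar g$ lies over $A_0$ and $\bar e$ consists of distinct generics over $A\setminus A_0$. Apply (1) to the atoms underlying $\bar e$, and enlarge $\bar g$ to include a generic over each atom of the resulting $\bar a$. Now, for $\bar h$ over $A_0$, the type $O$ of $\bar g\cat\bar h$ determines the type $O^+$ of $\bar g\cat\bar h\cat\bar e$. The map $O\mapsto O^+$ lies in $N$.

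Compute $\val$ for $\cS_0$. Let $t$ consist of those $\tup{t',O,q}\in T_\beta\times Z$ such that, for some $r$ fitting $\bar e$, the tuple $q\cat r$ lies in the set assigned to ``$\val(t',\bar h)\in x$'' and $O^+$. Then $t\in N[\bar e]$, so $t\in N$ by (2), and $x=\val(t,\bar g)\in N(\cS_0^G)$.
\end{proof}

\subsection{Lines}
A \emph{line} is a set $Y$ with a free transitive action of $\ZZ$, written $y+k$. It has two \emph{parity classes}, the orbits of $2\ZZ$. A \emph{line over} a pair $P$ is a line with a bijection between its parity classes and $P$. The following lemma says that the group of the system acts on every line in $W$, however that line was obtained.

\begin{lemma}\label{lem:line}
Let $Y\in W$ be a line supported by $\bar e$. Then there are a tuple $\bar a$ of atoms, a function $(\pi\bar a)^G\mapsto y(\pi\bar a)\in Y$ for $\pi\in\sG_{\bar e}$, which is supported by $\bar e$, and a homomorphism $\sh\colon\sG_{\bar e}\to\ZZ$ in $N[\bar e]$, such that
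\[y(\pi\bar a)=y(\bar a)+\sh(\pi).\]
In particular, $\sh(\pi)=0$ whenever $\pi$ fixes $\bar a$.
\end{lemma}
\begin{proof}
Write some member of $Y$ as $F(\bar g)$, where $F$ is supported by $\bar e$ and $\bar g$ consists of distinct generics outside $\bar e$. Let $\bar a$ be the tuple of atoms underlying $\bar g$. Say that $\bar h$ \emph{lies over} $\pi\bar a$ if it consists of distinct generics outside $\bar e$, and its underlying tuple is $\pi\bar a$. By genericity, any tuple of suitable conditions fits some $\bar h$ over $\pi\bar a$, and $\bar h$ can be taken disjoint from any given tuple.

So by Lemma~\ref{lem:continuity} there is $\bar g'$ over $\bar a$, disjoint from $\bar g$, with $F(\bar g')\in Y$. Say $F(\bar g')=F(\bar g)+k$. By the same lemma there are $r$ and $r'$ with the following property. Whenever $\pi\in\sG_{\bar e}$, and $\bar h,\bar h'$ are disjoint tuples over $\pi\bar a$ which are fitted by $r,r'$ respectively, we have $F(\bar h)\in Y$ and $F(\bar h')=F(\bar h)+k$. Any two such $\bar h$ can be compared with a single $\bar h'$. Therefore $F$ is constant on the tuples over $\pi\bar a$ fitted by $r$, and we let $y(\pi\bar a)$ be its value.

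Define $\sh$ by the displayed equation. By indiscernibility $y(\pi'\pi\bar a)=y(\pi'\bar a)+\sh(\pi)$, so $\sh$ is a homomorphism. By Lemma~\ref{lem:continuity}, it can be computed in $N[\bar e]$.
\end{proof}

\section{Critical cardinals}\label{sec:critical}
The first two notions below are from \cite{HK}, and the third is from \cite{Schlutzenberg}.

\begin{definition}
Let $\kappa$ be a cardinal.
\begin{enumerate}
\item $\kappa$ is \emph{weakly critical} if for each $B\subseteq V_\kappa$ there are transitive sets $X$ and $M$ with $\kappa,V_\kappa,B\in X\cap M$, and an elementary $j\colon X\to M$ with critical point $\kappa$.
\item $\kappa$ is \emph{critical} if it is the critical point of an elementary $j\colon V_{\kappa+1}\to M$, with $M$ a transitive set.
\item $\kappa$ is \emph{$V$-critical} if it is the critical point of an elementary $j\colon V\to M$, with $M$ a transitive class.
\end{enumerate}
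\end{definition}

Each property implies the one before it. The first two are first-order, but their definitions put no bound on the rank of $M$. No bound can be found.

\begin{theorem}\label{thm:local}
Assume $\ZFC$. Let $\kappa$ be extendible, let $\nu<\kappa$ be infinite and regular, and let $\alpha>\kappa$. There are symmetric extensions $W$ and $W'$, both satisfying $\DC_{<\nu}$, with the following properties.
\begin{enumerate}
\item $W_\alpha=W'_\alpha$.
\item $\kappa$ is not weakly critical in $W$.
\item In $W'$ there is an elementary $J\colon W'_\alpha\to W'_\beta$, for some $\beta$, with critical point $\kappa$. Every witness to the criticality of $\kappa$ in $W'$ sends $\kappa$ above $\alpha$.
\item If $\nu=\omega$, we can also have $W[c]=W'[c]$ for a real $c$ which is Cohen generic over both models, and $\kappa$ is critical in this extension.
\end{enumerate}
\end{theorem}

\subsection{A group of Cohen names}
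Let $\Delta$ be the additive group of those Cohen names for integers whose parity is decided by the trivial condition, modulo forced equality. It has size $2^{\aleph_0}$. Let $\pr(d)\in\{0,1\}$ be the parity of $d\in\Delta$. A Cohen real $c$ gives a homomorphism $\ev_c\colon\Delta\to\ZZ$ with $\ev_c(d)\equiv\pr(d)\pmod 2$. There is no such map in the ground model. This is close to known facts about Boolean powers of $\ZZ$ \cite{Eda}, and we include the proof.

\begin{lemma}\label{lem:specker}
No homomorphism $u\colon\Delta\to\ZZ$ satisfies $u(d)\equiv\pr(d)\pmod 2$ for all $d$.
\end{lemma}
\begin{proof}
Suppose that $u$ does. For $s\in2^{<\omega}$, let $d_s$ name $2$ if $s\subseteq\dot c$, and $0$ otherwise. Since $u(\check1)$ is odd, $u(d_\varnothing)\neq0$. Since $d_s=d_{s\cat0}+d_{s\cat1}$, there is $x\in2^\omega$ with $u(d_{x\restriction n})\neq0$ for all $n$.

Let $\dot m$ name the first place where $\dot c$ differs from $x$. Then $k\mapsto u(2k(\dot m))$ is a homomorphism $\ZZ^\omega\to\ZZ$. By Specker's theorem \cite{Specker}, every such homomorphism depends on finitely many coordinates. But its value at the characteristic function of $\omega\setminus n$ is $u(d_{x\restriction n})$, which is never $0$.
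\end{proof}

\subsection{The symmetric systems}
Let $\chi_0>\alpha$ be a $\beth$-fixed point. Extendible cardinals carry Laver functions \cite{Corazza}. That is, there is $\ell\colon\kappa\to V_\kappa$ such that for every $x$ and every large enough $\chi$, some elementary $j\colon V_\chi\to V_{\chi'}$ has critical point $\kappa$ and $j(\ell)(\kappa)=x$. Fix such a $j$ for $x=\chi_0$, where $\chi>\chi_0$ and $V_\chi$ satisfies a large finite fragment of $\ZFC$. Put $\lambda=j(\kappa)$. Choose an increasing $f\colon\kappa\to\kappa$ whose values are regular cardinals above $\nu+2^{\aleph_0}$, and which dominates the ordinal values of $\ell$. Then $j(f)(\kappa)>\chi_0$.

We use two kinds of atoms.
\begin{itemize}
\item For $\xi<\lambda$ and $x\in\Delta$, the atom $\tup{\xi,x}$. Its \emph{stage} is $\xi$.
\item For $\xi<\eta<\lambda$, $s<\nu$, $x\in\Delta$ and $n\in\ZZ$, the atom $\tup{\eta,s,\xi,x,n}$. Its stage is $\eta$, and it lies on the \emph{track} $\tup{\eta,s,\xi}$, whose \emph{base} is $\xi$.
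\end{itemize}
The forcing attached to an atom of stage $\eta$ is $\Add(j(f)(\eta),1)$. Given $d_\xi\in\Delta$, $\rho_\eta\in\Sym(\nu)$ and $k_{\eta,s,\xi}\in\ZZ$ for all indices, we get the permutation
\[\tup{\xi,x}\mapsto\tup{\xi,x+d_\xi},\qquad\tup{\eta,s,\xi,x,n}\mapsto\tup{\eta,\rho_\eta(s),\xi,x+d_\xi,n+k_{\eta,s,\xi}}.\]
Call a track \emph{exceptional} if $\xi<\kappa\leq\eta$. Let $\cS'$ be the system whose group consists of the permutations with $k_{\eta,s,\xi}\equiv\pr(d_\xi)\pmod2$ on all tracks. Let $\cS$ be defined in the same way, except that on exceptional tracks we require instead that $k_{\eta,s,\xi}$ is even. Both induce the same system $\cS_0$ on the atoms of stage below $\kappa$, and $j(\cS_0)=\cS'$.

The systems $\cS$ and $\cS'$ use the same forcing. Let $G$ and $H$ be generic for it, agreeing at the stages below $\kappa$, and put $W=V(\cS^G)$ and $W'=V(\cS'^H)$. Except for part (4) of the theorem, we may take $G=H$.

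For $\xi<\kappa$, let $P_\xi$ be the pair whose members are $\{\tup{\xi,x}^G\mid\pr(x)=i\}$ for $i<2$. The sequence of these pairs has empty support. For a track $\tup{\eta,s,\xi}$ with $\eta<\kappa$, the sets $\{\tup{\eta,s,\xi,x,n}^G\mid x\in\Delta\}$, for $n\in\ZZ$, form a line over $P_\xi$: match the parity of $n$ with $i$. The group respects this matching. So for fixed $\eta$ and $s$, these lines form a sequence supported by any one generic from their tracks. Thus
\begin{equation}\label{eq:lines}
\text{for each }\eta<\kappa,\ W_\kappa\text{ contains a sequence of lines over }\tup{P_\xi\mid\xi<\eta}.
\end{equation}

\begin{lemma}\label{lem:nolines}
$W$ contains no sequence of lines over $\tup{P_\xi\mid\xi<\kappa}$.
\end{lemma}
\begin{proof}
Suppose that $\bar e$ supports such a sequence. Choose $\xi<\kappa$ above all the stages and bases below $\kappa$ which occur in the atoms underlying $\bar e$. Apply Lemma~\ref{lem:line} to the $\xi$th line, to get $\bar a$, $y$ and $\sh$. Call a track $\tup{\eta,s,\xi}$ with this base \emph{relevant} if $\eta<\kappa$.

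Let $\tau$ shift each relevant track by an even amount, and do nothing else. We claim that $\sh(\tau)=0$. Write $\tau=\tau_1\tau_2$, where $\tau_1$ shifts only tracks that meet $\bar a$, and $\tau_2$ shifts only the others. Then $\tau_2$ fixes $\bar a$. The permutations $\rho_\eta$ for $\xi<\eta<\kappa$ lie in $\sG_{\bar e}$, and they conjugate $\tau_1$ to a shift of tracks that do not meet $\bar a$. So $\sh(\tau_1)=\sh(\tau_2)=0$.

For $d\in\Delta$, let $\pi_d$ be the permutation with $d_\xi=d$, with shift $\pr(d)$ on each relevant track, and with all other data trivial. It lies in $\sG_{\bar e}$. Since $\pi_d\pi_{d'}$ differs from $\pi_{d+d'}$ by some $\tau$ as above, $u(d)=\sh(\pi_d)$ is a homomorphism. It lies in $V[\bar e]$, hence in $V$, as the forcing adding $\bar e$ is ${\leq}2^{\aleph_0}$-closed.

Choose $x$ such that $\tup{\xi,x}^G$ belongs to the member of $P_\xi$ matched with $y(\bar a)$. By indiscernibility, $\tup{\xi,x+d}^G$ belongs to the member matched with $y(\pi_d\bar a)=y(\bar a)+u(d)$. So $u(d)\equiv\pr(d)\pmod2$, contradicting Lemma~\ref{lem:specker}.
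\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For (1), we apply Lemma~\ref{lem:stable} to $\cS$ and to $\cS'$. Its second hypothesis holds because $T_\alpha\times Z\in V_{\chi_0}$ and $j(f)(\kappa)>\chi_0$. For the first, given $\bar b$, let $\bar a$ list the atoms $\tup{\xi,0}$ such that $\xi<\kappa$ is the base of a track meeting $\bar b$. If $\pi$ fixes $\bar a$, keep its data at stages below $\kappa$. At the other stages make each $d_\xi$ and $\rho_\eta$ trivial, and let each shift be $0$ or $1$ as the group requires. The result fixes $\bar b$. Hence $W_\alpha=V(\cS_0^G)_\alpha=W'_\alpha$.

For (2), let $B=\tup{P_\xi\mid\xi<\kappa}\subseteq W_\kappa$, and suppose that $k\in W$ witnesses weak criticality for $B$. It is the identity on $W_\kappa$, so $k(B)\restriction\kappa=B$. By \eqref{eq:lines} and elementarity, $k(W_\kappa)$ contains a sequence of lines over $B$. This contradicts Lemma~\ref{lem:nolines}. If $k\in W'$ witnesses criticality, the same argument gives such a sequence of rank less than $k(\kappa)$. It is not in $W_\alpha=W'_\alpha$, so $k(\kappa)>\alpha$.

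For the rest of (3), compute $T_\alpha$ and $\val$ for $\cS_0$, and let $\val'$ be computed for $\cS'$ and $H$. Define
\[J(\val(t,\bar g))=\val'(j(t),\bar g)\qquad(t\in T_\alpha).\]
The indices and conditions of $\cS_0$ are fixed by $j$. So if $\bar g$ has type $O$ in $\cS_0$, it has type $j(O)$ in $\cS'$. Lemma~\ref{lem:codes} gives a canonical name for $V(\cS_0^G)_\alpha$, which $j$ sends to the corresponding name for $W'_{j(\alpha)}$. Truth in these sets is expressed by bounded formulas, so $V_\chi$ and $V_{\chi'}$ compute the relevant sets $D_\varphi$ correctly. Therefore, if $q$ fits $\bar g$ and witnesses a statement about $\val(t,\bar g)$ in $W'_\alpha$, then $j(q)=q$ witnesses the same statement about $\val'(j(t),\bar g)$ in $W'_{j(\alpha)}$. Several parameters are handled by concatenating tuples. So $J$ is well defined and elementary. Allowing an ordinal parameter shows that it agrees with $j$ on ordinals. Its definition shows that $J\in W'$.

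For (4), let $c$ be Cohen generic over $V$, and let $G$ be generic over $V[c]$. In $V[c]$, let $\vartheta$ be the permutation of the atoms given by
\[\tup{\eta,s,\xi,x,n}\mapsto\tup{\eta,s,\xi,x,n+\ev_c(x)}\]
on exceptional tracks, and by the identity elsewhere. Conjugating by $\vartheta$ adds $\ev_c(d_\xi)$ to the shift on each exceptional track with base $\xi$, and $\ev_c(d_\xi)\equiv\pr(d_\xi)\pmod2$. A finite tuple meets only finitely many tracks. So on each finite tuple, the conjugate of a member of the group of $\cS$ agrees with a member of the group of $\cS'$, and likewise for $\vartheta^{-1}$ in the other direction. Thus $\vartheta$ carries the $\cS$-orbits of finite tuples onto the $\cS'$-orbits.

Define $H$ by $\tup{\vartheta a,m}^H=\tup{a,m}^G$. It is $V[c]$-generic, so $c$ is generic over both $V[G]$ and $V[H]$. The sets $\cS^G$ and $\cS'^H$ differ only by a relabelling of types which lies in $V[c]$. Hence $W[c]=W'[c]$. Finally, $j$ lifts to $V_\chi[c]$, and by Easton's lemma the forcings at stages $\geq\kappa$ add no $\chi_0$-sequences to $V[c]$. So the construction of $J$ can be repeated over $V[c]$.
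\end{proof}

\begin{question}
What is the consistency strength of a critical cardinal $\kappa$, all of whose witnesses send $\kappa$ above the next inaccessible cardinal?
\end{question}

\section{Lifting embeddings to symmetric extensions}\label{sec:lifting}
We now lift embeddings of the whole universe. This is harder than the construction of $J$ above, because the generics that we add for the sake of the target must be embedded as well.

\begin{definition}
A definable elementary embedding $j\colon N\to M$ with critical point $\kappa$ is \emph{narrow} if $M$ is closed under $\kappa$-sequences in $N$, and every member of $M$ has the form $j(f)(x)$, where $f\in N$ is a function on $\kappa$ and $x<j(\kappa)$.
\end{definition}

In $\ZFC$, the ultrapower by a normal measure on $\kappa$ is narrow. Each degree of strongness, and superstrongness, can also be witnessed by a narrow embedding.

In this section $N\models\ZF+\DC_\kappa$, the embedding $j\colon N\to M$ is narrow with critical point $\kappa$, and $\nu<\kappa$. Note that $\DC_\kappa$ gives $|N_\kappa|=\kappa$. If $g$ is a filter on a forcing $\BB\in N$, we write $j(g)$ for the filter on $j(\BB)$ generated by $j``g$. It is standard that $j(g)$ is $M$-generic when $g$ is $N$-generic and $\BB$ is ${\leq}\kappa$-closed \cite[\S15]{Cummings}. We need to know that if $\BB\in M$, then $g$ and $j(g)$ are \emph{mutually} generic over $M$.

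\begin{lemma}\label{lem:diagonal}
Let $\BB\in M$ and $\CC\in N$ be ${\leq}\kappa$-closed in $N$. If $g\times h$ is $N$-generic for $\BB\times\CC$, then $g\times j(g)\times j(h)$ is $M$-generic for $\BB\times j(\BB)\times j(\CC)$.
\end{lemma}
\begin{proof}
Let $D\in M$ be dense and open, and let $\tup{b_0,c_0}\in\BB\times\CC$. It is enough to find $\tup{b,c}\leq\tup{b_0,c_0}$ with $\tup{b,j(b),j(c)}\in D$. Choose $x<j(\kappa)$ and $F=\tup{\tup{\BB_\xi,D_\xi}\mid\xi<\kappa}$ with $j(F)(x)=\tup{\BB,D}$. We may assume that each $\BB_\xi$ is a forcing and that $D_\xi$ is dense and open in $\BB_\xi\times\BB\times\CC$.

Using $\DC_\kappa$, we build a decreasing sequence $\tup{\tup{b_\alpha,c_\alpha}\mid\alpha<\kappa}$, representations $b_\alpha=j(f_\alpha)(x_\alpha)$ with $x_\alpha<j(\kappa)$, and a partial function $t$. At limits we take lower bounds. At step $\alpha$, run through the $\kappa$ many pairs $\tup{\xi,y}$ with $\xi<\kappa$ and $y\colon\alpha\to\kappa$, starting from $\tup{b_\alpha,c_\alpha}$. Suppose that the sets $f_\beta(y(\beta))$, for $\beta<\alpha$, are conditions of $\BB_\xi$ with a common lower bound. Then choose such a lower bound $t(\alpha,\xi,y)$, and strengthen the current pair to some $\tup{b',c'}$, so that
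\[\tup{t(\alpha,\xi,y),b',c'}\in D_\xi.\]
Otherwise leave $t(\alpha,\xi,y)$ undefined. Let $\tup{b_{\alpha+1},c_{\alpha+1}}$ be a lower bound of all the pairs produced at this step.

The sequence $y^*=\tup{x_\beta\mid\beta<\kappa}$ lies in $M$. The conditions $j(f_\beta)(y^*(\beta))=b_\beta$ have a lower bound in $\BB$. So, by elementarity, $b=j(t)(\kappa,x,y^*)$ is defined and lies below every $b_\beta$. Let $c$ lie below every $c_\beta$. Since the sets $D_\xi$ are open,
\[\tup{t(\alpha,\xi,y),b,c}\in D_\xi\quad\text{for all }\tup{\alpha,\xi,y}\in\dom t.\]
Apply $j$ and evaluate at $\tup{\kappa,x,y^*}$. This gives $\tup{b,j(b),j(c)}\in D$.
\end{proof}

\begin{definition}\label{def:absorb}
A system $\cS=\tup{A,\sG,\QQ}$ \emph{absorbs} $j$ if each $\QQ_a$ is ${\leq}\kappa$-closed, and there are a $\sG$-invariant $B\subseteq A$ and a surjection $\sigma\colon B\to j(A)$ such that:
\begin{enumerate}
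\item $\QQ_b=j(\QQ)_{\sigma(b)}$ for all $b\in B$;
\item for all $\pi\in\sG$, and all tuples $\bar a$ from $A$ and $\bar b$ from $B$, the tuples $j(\bar a)\cat\sigma(\bar b)$ and $j(\pi\bar a)\cat\sigma(\pi\bar b)$ lie in the same $j(\sG)$-orbit.
\end{enumerate}
\end{definition}

\begin{theorem}[The Lifting Theorem]\label{thm:lifting}
Suppose that $\cS$ absorbs $j$, and let $W=N(\cS^G)$. Then $j$ extends to an elementary embedding $J\colon W\to M^*$, where $M^*$ is a transitive inner model of $W$ closed under sequences of length less than $\nu$. Both $J$ and $M^*$ are definable in $W$ from parameters and the predicate $N$.
\end{theorem}
\begin{proof}
For $x\in j(A)$, let
\[X_x=\bigcup\{b^G\mid\sigma(b)=x\}\ \cup\ \{j(g)\mid g\in a^G,\ j(a)=x\}.\]
This is a set of filters on $j(\QQ)_x$. It will interpret the atom $x$ in the target.

First, any fewer than $\nu$ of the filters listed in these sets are mutually generic over $M$. To see this, collect the generics of $W$ from which they come. Let $g$ be the product of those that lie over $B$, and let $h$ be the product of the rest. The forcing for $g$ lies in $M$, by (1) and the closure of $M$, so Lemma~\ref{lem:diagonal} applies. In particular, no filter is listed twice.

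Next we assemble these filters into one generic for $j(\PP)$. Force over $N[G]$ with the partial injections $e$ on $j(A)\times\nu$, of size less than $\nu$, such that $e(x,m)\in X_x$. This forcing is ${<}\nu$-closed. Let $E$ be the generic function, which enumerates each $X_x$, and let
\[H=\{p\in j(\PP)\mid p(i)\in E(i)\text{ for all }i\in\dom p\}.\]
By mutual genericity, $H$ is a filter. Let $D\in M$ be dense, and let $e$ be a condition. Then $\dom e\in M$, and the restrictions to $\dom e$ of the members of $D$ are dense in the corresponding product. So some $p\in D$ has $p(i)\in e(i)$ for all $i\in\dom e$. Since $\sigma$ is onto, each condition of $j(\QQ)_x$ belongs to at least $\nu$ members of $X_x$. Hence $e$ extends to a condition which puts $p$ in $H$. So $H$ is $M$-generic, and $x^H=X_x$ for all $x\in j(A)$.

We claim that $j(\cS)^H\in W$. The tuples occurring in it are exactly the tuples in $N[G]$ whose entries are sets $X_x$ or members of these sets. Indeed, none of our forcings adds new tuples, and $M$ is closed under tuples in $N$. All these tuples lie in $W$ if their entries do, by Lemma~\ref{lem:codes}.

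Now the type of a generic $g$ determines its forcing, so $g\mapsto j(g)$ lies in $W$. By (2), whether $\sigma(b)=\sigma(b')$, and whether $\sigma(b)=j(a)$, depends only on the $\sG$-orbit of the pair of atoms involved. So the map $b^G\mapsto X_{\sigma(b)}$ is definable from $\cS^G$ and a member of $N$. Every tuple from $j(A)$ is $\sigma(\bar b)$ for some $\bar b$. By (2) again, its $j(\sG)$-orbit is a function, in $N$, of the $\sG$-orbit of $\bar b$. Therefore $W$ can compute the type of every tuple occurring in $j(\cS)^H$, which proves the claim.

Let $M^*=M(j(\cS)^H)\subseteq W$, and let $\val^*$ be the evaluation of codes for $j(\cS)$ and $H$. Write $j(\bar g)$ for the tuple of the filters $j(g_l)$, and define
\[J(\val(t,\bar g))=\val^*(j(t),j(\bar g)).\]
If $\bar g$ has type $O$, then $j(\bar g)$ has type $j(O)$, since $g\mapsto j(g)$ is injective and sends $a^G$ into $j(a)^H$. Suppose that $W\models\varphi(z,\val(t,\bar g))$, where $z\in N$. By Lemma~\ref{lem:continuity}, this is witnessed by some $q$ which fits $\bar g$. Then $j(q)$ fits $j(\bar g)$, and by the elementarity of $j$ it witnesses that $M^*\models\varphi(j(z),\val^*(j(t),j(\bar g)))$. The same holds for several codes at once. So $J$ is well defined and elementary, and it extends $j$. Its definability is clear.

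Finally, given a tuple of members of $M^*$ in $W$, choose a code $\tup{t,\bar h}$ for each. The tuple of the $t$'s lies in $M$, and the concatenation of the $\bar h$'s occurs in $j(\cS)^H$. So the given tuple lies in $M^*$.
\end{proof}

\begin{remark}
The criterion in \cite[Definition~4.1]{HK} asks that the pointwise image of the filter of subgroups generates its $j$-image. Hayut and Karagila point out that this is restrictive, and ask what is really needed. Definition~\ref{def:absorb} has no such requirement, and the target may have many supports unrelated to the range of $j$.
\end{remark}

\section{Embeddings of the universe}\label{sec:main}
In this section we prove the main theorem. The ground model $V$ satisfies $\ZFC$.

\begin{theorem}\label{thm:main}
Let $j$ be a narrow embedding of $V$ with critical point $\kappa$, and let $\theta>j(\kappa)$ be inaccessible. Let $\nu<\kappa$ be infinite and regular, and let $\gamma<\theta$. Then there is a model $W$ of $\ZF+\DC_{<\nu}$, obtained by two successive symmetric extensions, with the following properties.
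\begin{enumerate}
\item $\theta$ is inaccessible in $W$, and $W_\gamma=V_\gamma$.
\item In $W$, the map $j\restriction V_\theta$ extends to an elementary embedding of $W_\theta$ into a transitive subset of $W_\theta$ closed under sequences of length less than $\nu$.
\item $L(W_\theta)$ contains no elementary embedding of $W_\theta$ into a transitive set whose critical point is $\nu$ or larger.
\end{enumerate}
\end{theorem}

To absorb $j$ we must force with the $j$-images of our own forcings. The image of a highly closed forcing is in general no more than ${\leq}\kappa$-closed, so closure will not prevent the addition of sets of low rank. The first extension supplies forcings whose images add no such sets because of their symmetry.

\subsection{The first extension}
Let $\tup{\delta_i\mid i<\theta}$ enumerate the $\beth$-fixed points of cofinality $\kappa^+$ between $\max\{\gamma,j(\kappa)\}$ and $\theta$. Since $j$ is narrow, it fixes each $\delta_i$, as well as $\theta$. Let $\Lambda=\{\delta_i^+\mid i<\theta\}$. We call $\delta_0$ and the cardinals $\delta_{i+1}$ \emph{cut points}. If $\delta$ is a cut point, then $\Lambda\cap\delta$ is bounded in $\delta$, and the next member of $\Lambda$ is $\delta^+$.

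Let $\RR$ be the product of $\Add(\lambda,\lambda)$ for $\lambda\in\Lambda$, with supports bounded in $\theta$. Let $K\subseteq\RR$ be generic, and let $\tup{a_{\lambda,i}\mid i<\lambda}$ be the Cohen subsets of $\lambda$ that it adds. The group $\Gamma=\prod_{\lambda\in\Lambda}\Sym(\lambda)$ acts on $\RR$ by permuting the indices $i$. Call $s=\tup{s_\lambda\mid\lambda\in\Lambda}$ \emph{small} if $s_\lambda\in[\lambda]^{<\lambda}$ for all $\lambda$. The pointwise stabilizers of small sequences generate a normal filter of subgroups. Let $N$ be the resulting symmetric extension, in the usual sense \cite[\S2.1]{HK}.

\begin{lemma}\label{lem:N}
$N\models\DC_\kappa$, the cardinal $\theta$ is inaccessible in $N$, and $j$ extends to a narrow embedding of $N$. If $\delta$ is a cut point, then $N_\delta\subseteq V[K\restriction\delta]$. In particular, $N_{\delta_0}=V_{\delta_0}$.
\end{lemma}
\begin{proof}
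At a cut point $\delta$, the forcing $\RR$ is a product of a forcing of size less than $\delta$ and a ${\leq}\delta$-closed one. By Easton's lemma, $V[K]_\delta\subseteq V[K\restriction\delta]$, and $\theta$ is inaccessible in $V[K]$, hence in $N$.

The forcing is ${\leq}\kappa$-closed and the filter is $\kappa^+$-complete. So every $\kappa$-sequence of members of $N$ in $V[K]$ has a symmetric name. Thus $N$ is closed under $\kappa$-sequences in $V[K]$, and it satisfies $\DC_\kappa$ (compare \cite{KaragilaDC}).

The filter generated by $j``K$ is generic over the target of $j$, so $j$ lifts to $V[K]$. The lift is the ultrapower of $V[K]$ by the extender of $j$. Since $N$ contains all functions from $\kappa$ to $N$ in $V[K]$, its restriction to $N$ is the ultrapower of $N$ by that extender. It is therefore definable in $N$, and every member of its target has the required form. Given a sequence $\tup{j(f_\beta)(x_\beta)\mid\beta<\kappa}$, the sequence of the $x_\beta$ lies in $V$, so it lies in the target. So does the sequence of the $j(f_\beta)$, and closure follows.
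\end{proof}

We write $j$ for these lifts as well, and $j^n$ for the $n$-fold composition. By induction on $n$, narrowness gives in $V$:
\begin{equation}\label{eq:width}
\text{each member of }j^n(X)\text{ lies in }j^n(Y)\text{ for some }Y\subseteq X\text{ with }|Y|\leq\kappa.
\end{equation}

For $\lambda\in\Lambda$, let $\CC_\lambda$ be the forcing of partial functions $\lambda\to2$ of size less than $\lambda$, as computed in $V$. For $q\in\CC_\lambda$, let
\[\iota_\lambda(q)=\{\tup{a_{\lambda,i},q(i)}\mid i\in\dom q\},\]
and let $\QQ_\lambda$ be the range of $\iota_\lambda$, ordered by reverse inclusion. The sequence $\QQ=\tup{\QQ_\lambda\mid\lambda\in\Lambda}$ has a name fixed by $\Gamma$, and it lies in $N$. Each $\QQ_\lambda$ is ${\leq}\kappa$-closed in $N$. Since the target of $j$ is closed under $\kappa$-sequences, induction on $n$ shows that the same holds for each $j^n(\QQ)_\mu$, where $\mu\in j^n(\Lambda)$.

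\begin{lemma}\label{lem:nosets}
Let $\delta$ be a cut point. Let $\BB$ be a product of fewer than $\nu$ forcings of the form $j^n(\QQ)_\mu$, where $n<\omega$ and $\mu\in j^n(\Lambda)\setminus\delta$. Then $\BB$ adds no subsets of $N_\delta$ to $N$.
\end{lemma}
\begin{proof}
Let $\BB^0\in V$ be the corresponding product of the forcings $j^n(\CC)_\mu$. In $V[K]$, the maps $j^n(\iota)_\mu$ give an isomorphism from $\BB^0$ onto $\BB$. For $r\in\BB^0$, let $\dot r$ name its image. Let $\pi\in\Gamma$ act on $\CC_\lambda$ by permuting domains, and on the factor $j^n(\CC)_\mu$ of $\BB^0$ through $j^n(\pi)_\mu$. Applying $\pi$ to the name for $\iota_\lambda$ gives a name for $\iota_\lambda\circ\pi_\lambda$, and the lift of $j$ is definable in $V[K]$ from its extender. So $\pi\dot r$ is forced to be the image of $\pi r$.

Let $\tau\in N$ be a $\BB$-name. Choose a symmetric name $\dot\tau$ for it, and a small $s$ whose stabilizer fixes $\dot\tau$. The set of $r\in\BB^0$ whose component in each factor $j^n(\CC)_\mu$ is defined on all of $j^n(s)_\mu$ is dense. It is enough to show that the image of any such $r$ decides ``$y\in\tau$'' for every $y\in N_\delta$.

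Suppose otherwise. Then there are $r_1,r_2\leq r$, an $\RR\restriction\delta$-name $\dot y$, and $p\in K$ which forces that in $N$,
\[\dot r_1\forces\dot y\in\dot\tau\qquad\text{and}\qquad\dot r_2\forces\dot y\notin\dot\tau.\]
By \eqref{eq:width} there is a small $u$ such that, in each factor, the domains of $r_1$ and $r_2$ are included in $j^n(u)_\mu$. Enlarge each $u_\lambda$ to include the indices that $p$ mentions at $\lambda$. Choose $\pi\in\Gamma$ which is trivial below $\delta$, and such that for $\lambda>\delta$ the permutation $\pi_\lambda$ fixes $s_\lambda$ pointwise and moves $u_\lambda\setminus s_\lambda$ off $u_\lambda$.

Then $\pi$ fixes $\dot y$ and $\dot\tau$, and $\pi p$ is compatible with $p$. In each factor, $r_1$ and $r_2$ agree on $j^n(s)_\mu$, and $j^n(\pi)_\mu$ moves the rest of the domain of $r_1$ off the domain of $r_2$. So $\pi r_1$ is compatible with $r_2$. But $p\cup\pi p$ forces that the images of these two conditions decide ``$\dot y\in\dot\tau$'' in opposite ways. This is a contradiction.
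\end{proof}

\subsection{The second extension}
For $\lambda\in\Lambda$, let $C_\lambda$ consist of the triples $\tup{\lambda,\eta,m}$, for $\eta<\lambda$ and $m\in\ZZ$, and the pairs $\tup{\lambda,t}$, for $t\colon\lambda\to2$ in $V$. The group $\ZZ^\lambda$ of $V$ acts on $C_\lambda$ by
\[\pi\tup{\lambda,\eta,m}=\tup{\lambda,\eta,m+\pi(\eta)},\qquad\pi\tup{\lambda,t}=\tup{\lambda,\ t+\pi\bmod2}.\]
So $C_\lambda$ consists of $\lambda$ lines, together with all the ways of choosing a parity class in each of them. Let $C=\bigcup_{\lambda\in\Lambda}C_\lambda$, and let
\[A=\bigcup_{n<\omega}\{n\}\times j^n(C).\]
The \emph{stage} of $\tup{n,x}\in A$ is the first coordinate $\mu$ of $x$, and the forcing attached to this atom is $j^n(\QQ)_\mu$. We call $\tup{n,j^n(a)}$ a \emph{copy} of $a\in C$. The group $\prod_{\lambda\in\Lambda}\ZZ^\lambda$ acts on $A$ by moving the copies of each $a\in C$ as it moves $a$, and fixing all other atoms.

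Let $\cS$ be the system in $N$ with these atoms and forcings, and with the group
\[\sG=\prod_{\lambda\in\Lambda}(2\ZZ)^\lambda.\]
Let $G$ be $N$-generic for $\cS$, and let $W=N(\cS^G)$. By Lemma~\ref{lem:codes}, $W\models\DC_{<\nu}$. For a cut point $\delta$, let $\cS_\delta$ be the system induced on the atoms of stage below $\delta$.

\begin{lemma}\label{lem:W}
If $\delta$ is a cut point, then $W_\delta=N(\cS_\delta^G)_\delta$. Moreover, $W_\gamma=V_\gamma$ and $\theta$ is inaccessible in $W$.
\end{lemma}
\begin{proof}
Since $j(\delta)=\delta$, the factors of $\sG$ below $\delta$ move only atoms of stage below $\delta$, and the other factors move only the other atoms. This gives the first hypothesis of Lemma~\ref{lem:stable}. As $\Lambda\cap\delta$ is bounded in $\delta$, which has uncountable cofinality, $\cS_\delta\in N_\delta$. So for $\alpha<\delta$, the set $T_\alpha\times Z$ of this system lies in $N_\delta$, and Lemma~\ref{lem:nosets} gives the second hypothesis. This proves the first statement. The system $\cS_{\delta_0}$ has no atoms, so $W_{\delta_0}=N_{\delta_0}=V_{\delta_0}$.

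Let $F\colon W_\alpha\to\theta$ lie in $W$, where $\alpha<\theta$, and let $\bar e$ support it. Choose a cut point $\delta$ above $\alpha$ and above the stages of $\bar e$, and use the codes of $\cS_\delta$. Each member of $W_\alpha$ is some $\val(t,\bar g)$ with $t\in T_\alpha$. By Lemma~\ref{lem:continuity}, its image under $F$ is determined in $N$ by $t$, the type of $\bar e\cat\bar g$, and some $q$ fitting $\bar e\cat\bar g$. So the range of $F$ is included in the range of a partial function $T_\alpha\times Z\to\theta$ in $N$. Hence it is bounded.
\end{proof}

\begin{lemma}\label{lem:absorbs}
The system $\cS$ absorbs $j$.
\end{lemma}
\begin{proof}
We have $j(A)=\bigcup_{n<\omega}\{n\}\times j^{n+1}(C)$. Let $B=\{\tup{n,x}\in A\mid n\geq1\}$, and let $\sigma(\tup{n+1,x})=\tup{n,x}$. This is a bijection $B\to j(A)$, and it satisfies Definition~\ref{def:absorb}(1).

For $a=\tup{n,x}\in A$, let $a^+=\tup{n+1,j(x)}$. Then $j(a)=\sigma(a^+)$. Also $a^+$ is a copy of a member of $C$ exactly when $a$ is a copy of that member, so $(\pi a)^+=\pi(a^+)$ for $\pi\in\sG$. It is therefore enough to show that $\sigma(\bar b)$ and $\sigma(\pi\bar b)$ lie in the same $j(\sG)$-orbit, for each tuple $\bar b$ from $B$.

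Let $\pi_0\in\sG$ agree with $\pi$ on those lines of $C$ which have a copy of a point in $\bar b$, and be zero on the other lines. Then $\pi_0\bar b=\pi\bar b$, and $\pi_0$ moves fewer than $\kappa$ atoms. So the atoms moved by $j(\pi_0)$ are exactly the $j(a)$ such that $\pi_0$ moves $a$. The members of $B$ moved by $\pi_0$ are exactly the corresponding $a^+$. Hence $j(\pi_0)\sigma(\bar b)=\sigma(\pi_0\bar b)$, as required.
\end{proof}

The group $\sG$ fixes a parity class in every line, and the embedding that we have just obtained may use all these choices at once. The model $W_\theta$ contains every bounded sequence of them. But it is unchanged if we forget the choices at a single stage, and this rules out a definable embedding.

\begin{lemma}\label{lem:undefinable}
$L(W_\theta)$ contains no elementary embedding of $W_\theta$ into a transitive set with critical point $\mu\geq\nu$.
\end{lemma}
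\begin{proof}
Suppose that $k$ is such an embedding. It is definable in $W$ from ordinals and some $x_0\in W_\theta$. Choose a cut point $\delta>\mu$ with $x_0\in W_\delta$. By Lemma~\ref{lem:W}, $x_0$ has a code for $\cS_\delta$, involving a tuple $\bar e$ of generics of stage below $\delta$. Let $\lambda=\delta^+\in\Lambda$.

Let $\cS'$ be the system obtained from $\cS$ by enlarging the $\lambda$th factor of the group from $(2\ZZ)^\lambda$ to $\ZZ^\lambda$. We identify $a\in C$ with its copy $\tup{0,a}$. The group $\sG$ is the stabilizer, in the larger group, of any one atom $\tup{\lambda,t}$. So $\cS'^G$ is definable from $\cS^G$, and $\cS^G$ is definable from $\cS'^G$ and $\tup{\lambda,t}^G$, with parameters in $N$. Hence $W=N(\cS'^G)$. From now on, supports and indiscernibility refer to $\cS'$. The two systems induce the same system below $\delta$, so $\bar e$ supports $x_0$, and therefore it supports $k$. Note that the factor $\ZZ^\lambda$ fixes the atoms underlying $\bar e$.

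For $\eta<\mu$, let $Y_\eta$ be the line $\{\tup{\lambda,\eta,m}^G\mid m\in\ZZ\}$. For $t\colon\lambda\to2$ in $V$, let $c_t$ be the function on $\mu$ given by
\[c_t(\eta)=\{\tup{\lambda,\eta,m}^G\mid m\equiv t(\eta)\bmod2\}.\]
The sequence $\vec Y=\tup{Y_\eta\mid\eta<\mu}$ and the map $\tup{\lambda,t}^G\mapsto c_t$ come from invariant relations on the atoms, so they have empty support. Both lie in $W_\theta$. By elementarity, $Y=k(\vec Y)(\mu)$ is a line, and each $k(c_t)(\mu)$ is one of its parity classes. The two constant functions $t$ give the two classes.

The line $Y$ is supported by $\bar e$. Apply Lemma~\ref{lem:line} to get $\bar a$, $y$ and $\sh$. Let $F$ be the set of $\eta<\lambda$ such that $\bar a$ contains a copy of some $\tup{\lambda,\eta,m}$. Then $|F|<\nu\leq\mu$, so $\mu\notin k(F\cap\mu)$. Let $\pi\in\ZZ^\lambda$ be $0$ on $F$ and $1$ elsewhere. Applying $\pi$ twice fixes every $\tup{\lambda,t}$ and every line indexed by $F$, so it fixes $\bar a$. Hence $2\sh(\pi)=0$, and so $y(\pi\bar a)=y(\bar a)$.

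Choose $t$ with $y(\bar a)\in k(c_t)(\mu)$, and let $t'=t+\pi\bmod2$. By indiscernibility, $y(\pi\bar a)\in k(c_{t'})(\mu)$. But $c_t(\eta)$ and $c_{t'}(\eta)$ are disjoint for all $\eta\in\mu\setminus F$, and $\mu\in k(\mu\setminus F)$. So $k(c_t)(\mu)$ and $k(c_{t'})(\mu)$ are disjoint. This contradicts $y(\pi\bar a)=y(\bar a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:W}, and part (3) is Lemma~\ref{lem:undefinable}. By Lemmas~\ref{lem:N} and~\ref{lem:absorbs}, Theorem~\ref{thm:lifting} gives $J\colon W\to M^*$ extending $j$. Since $J(\theta)=\theta$, the set $J\restriction W_\theta\in W$ is an elementary embedding of $W_\theta$ into $M^*_\theta\subseteq W_\theta$. As $\theta$ is regular, $M^*_\theta$ is closed under sequences of length less than $\nu$.
\end{proof}

\begin{corollary}\label{cor:main}
Assume the consistency of $\ZFC$ with a measurable cardinal and an inaccessible cardinal above it.
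\begin{enumerate}
\item It is consistent with second-order $\ZF$ and $\DC$ that there is a nontrivial elementary $j\colon V\to M$, with $M$ transitive and countably closed, while no nontrivial elementary embedding of $V$ into a transitive class is first-order definable from parameters.
\item Over second-order $\ZF$ and $\DC$, no set of first-order sentences is equivalent to the existence of a $V$-critical cardinal, and no first-order formula defines the class of $V$-critical cardinals.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to a normal ultrapower, with $\nu=\omega_1$ and $\gamma>\kappa$. Every critical point is an uncountable cardinal, so part (3) excludes all nontrivial embeddings. The cardinal $\theta$ is inaccessible in $W$ and in $L(W_\theta)$. So $W_\theta$ satisfies second-order $\ZF$ with the classes taken from either model. With the first choice $\kappa$ is $V$-critical, and with the second no cardinal is. The definable classes are among those of $L(W_\theta)$.
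\end{proof}

This proves the theorem stated in the introduction, and shows that the hypothesis in Schlutzenberg's theorem cannot be removed. In the second model, $\kappa$ is the critical point of an embedding of $V_\alpha$ for every $\alpha>\kappa$, so even this does not make $\kappa$ a $V$-critical cardinal. If the original $j$ is superstrong and $\gamma>j(\kappa)$, then $W_{j(\kappa)}=V_{j(\kappa)}$ is included in the target. So there can be a superstrong embedding of the universe when no nontrivial embedding is definable.

Little room is left for more choice. Theorem~\ref{thm:main} gives $\DC_{<\nu}$ for any regular $\nu<\kappa$. On the other hand, if $\kappa$ is critical and $\DC_\kappa$ holds, then the ultrapower by a derived measure is well-founded and satisfies {\L}o\'s's theorem \cite{Spector}, so it is a definable embedding. Our proof needs $j(\nu)=\nu$, and does not reach the remaining case.

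\begin{question}
Suppose that $\kappa$ is $V$-critical and $\DC_{<\kappa}$ holds. Is $\kappa$ the critical point of a definable embedding of the universe?
\end{question}

Supercompactness has both a first-order definition, due to Woodin, and a second-order one in which the embeddings are defined on $V$; see \cite[\S3]{DGK}. Our targets are not closed enough to say anything about the latter.

\begin{question}
Is the second-order notion of supercompactness first-order expressible in $\ZF$?
\end{question}

\end{document}
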